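\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Polynomial and Exponential Regimes of Multicanonical Simulation for the van Hemmen Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when multicanonical simulation equilibrates the Gaussian van Hemmen model over its whole spectrum, ground state included. The relaxation time is polynomial in the number of spins for $J_0/J<\rho_*$ and for $J_0/J>1$, and exponential in between. The constant $\rho_*$ is explicit and lies between $0.60$ and $0.61$. From a random start the lower threshold moves to $2/\pi$. For $2/\pi<J_0/J<1$, no monotone weight that covers infinite temperature leads from such a start to the ground state in subexponential time.
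\end{abstract}

The multicanonical ensemble \cite{BN} flattens the energy histogram, so that one run covers all temperatures. For spin glasses \cite{BC} the hope is that excursions to high temperature carry the system from one valley to another. Katoot, Hansmann and Celik \cite{KHC} tested this numerically on the van Hemmen model with up to $1000$ spins. They recovered its thermodynamics and judged the method reliable, although at $J_0/J=0.9$ their system remained in a metastable glass state. Later simulations of short-range spin glasses found exponential round-trip times \cite{Alder}.

Polynomial bounds have been proved for multicanonical-type sampling of the Curie--Weiss model \cite{MP}, and for replica exchange in that model and in the Hopfield model with two patterns \cite{MZ,LV}. For the mean-field Potts model ordinary tempering is slow, while modified schemes are fast \cite{BR,Ru}. Koehler, Lee and Risteski \cite{KLR} built a different sampler for low-rank Ising models. It applies to the van Hemmen model at each fixed temperature, with a running time bound that is exponential in $1/T$. Spin-flip dynamics with one negative eigenvalue, or modulo a symmetry, is studied in \cite{MS,BCR}. We know of no earlier rigorous bound for the algorithm of \cite{KHC} on this model. Here we prove for which couplings it succeeds and for which it fails, uniformly down to zero temperature.

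In zero field the van Hemmen hamiltonian \cite{vH} is
\[
H=-\frac{J_0}{N}\sum_{i<j}S(i)S(j)-\frac JN\sum_{i<j}(\xi_i\eta_j+\xi_j\eta_i)S(i)S(j),\qquad S(i)=\pm1,
\]
with independent standard gaussian $\xi_i,\eta_i$. We set $J=1$ and $\rho=J_0/J\ge0$. The variables $u_i=(\xi_i+\eta_i)/\sqrt2$ and $v_i=(\xi_i-\eta_i)/\sqrt2$ are again independent standard gaussians. The order parameters $m,a,b$ are defined by
\[
X(S)=\sum_i\omega_iS(i)=N(\sqrt\rho\,m,\,a,\,b),\qquad \omega_i=(\sqrt\rho,u_i,v_i).
\]
Put $q(x,y,z)=x^2+y^2-z^2$. After dropping an additive constant,
\[
H=-\frac{q(X)}{2N}=-\frac N2\,e,\qquad e=\rho m^2+a^2-b^2 .
\]

The spectrum has no natural bins, so we specify the weights through the integrated density of states $G(E)=\#\{S:H(S)\le E\}$. Fix $K\ge0$. We call a weight $w$ \emph{multicanonical} if
\[
N^{-K}\le w(E)\,G(E)\le N^K\qquad\text{for every energy level }E .
\]
This includes the $1/k$ ensemble of Hesselbo and Stinchcombe \cite{HS} and the flat histogram over the bins $2^{j-1}<G\le2^j$. It also allows polynomial errors in the weights. Let $\mu(S)\propto w(H(S))$.

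Constants $c,C>0$ depend only on $\rho$ and $K$ and may change from line to line. We write $A\approx B$ if $N^{-C}\le A/B\le N^C$. Since $1\le\sum_S1/G(H(S))\le1+N\log2$, we have
\begin{equation}\label{mu}
\mu(S)\approx1/G(H(S)).
\end{equation}
At every temperature $0\le T\le\infty$ the Gibbs probability of $S$ is at most $1/G(H(S))$. Hence polynomially many samples from $\mu$ give bounded observables at any temperature by reweighting.

One step of the algorithm picks a site uniformly and flips it with probability $\frac12\min\{1,\mu(S')/\mu(S)\}$, where $S'$ is the flipped configuration. The relaxation time, or inverse spectral gap, is
\[
\tau=2N\sup_f\frac{\Var_\mu f}{\cD_\mu(f)},\qquad
\cD_\mu(f)=\sum_{\{S,S'\}}\min\{\mu(S),\mu(S')\}\,(f(S)-f(S'))^2,
\]
where the sum runs over the edges of the cube. A \emph{hot start} is a uniformly random initial configuration. With $g$ a standard gaussian, define $r(t)=\E[g\tanh(tg)]$ and
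\begin{equation}\label{rhostar}
\rho_*=\sup\{\rho:\ \sqrt\rho\,\tanh(\sqrt\rho\,t)\le r(t)\ \text{ for all }t>0\}.
\end{equation}
This is the coupling at which the energy-versus-temperature curves of the ferromagnetic and glass solutions first touch.

\begin{theorem}
We have $0.60<\rho_*<0.61$. Fix $\rho$ and $K$. Almost surely, for all large $N$, the following hold for every multicanonical weight.
\begin{enumerate}
\item[(a)] If $\rho<\rho_*$ or $\rho>1$, then $\tau\le N^C$. From every start, the law after $N^C$ steps is within $e^{-N}$ of $\mu$ in total variation.
\item[(b)] If $\rho_*<\rho<1$, then $\tau\ge e^{cN}$.
\item[(c)] If $\rho<2/\pi$, the law after $N^C$ steps from a hot start is within $e^{-cN}$ of $\mu$.
\item[(d)] If $2/\pi<\rho<1$, then with probability at least $1-e^{-cN}$ a hot start keeps $H/N\ge-1/\pi-o(1)$ for $e^{cN}$ steps, whereas the ground state has $H/N\le-\rho/2+o(1)$. This remains true for every nonincreasing weight $w$ with $\min_S\mu(S)\ge2^{-N}e^{-cN}$.
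\end{enumerate}
\end{theorem}

All statements below hold almost surely for large $N$. In particular we may assume that $N^{-1}\sum|u_i|<1$, $N^{-1}\sum|v_i|<1$ and $\max_i|v_i|\le V:=2\sqrt{\log N}$.

\medskip
We begin with three lemmas that are needed even for the pure spin glass. The first deals with the frustrating term $b^2$. It uses canonical paths with complementary encodings \cite{JS}. The idea of keeping a linear statistic balanced along the path is due to Morris and Sinclair \cite{MoS}. We obtain the balance from the mountain climbing argument \cite{GPY}.

\begin{lemma}\label{anti}
Let $\nu(S)\propto\exp(\sum_ih_iS(i)-\kappa X_3^2/2)$, where the $h_i$ are arbitrary and $0\le\kappa V^2\le1$. Then $\Var_\nu f\le N^C\cD_\nu(f)$ for all $f$.
\end{lemma}

\begin{proof}
Put $W=2V$. Consider a cyclically ordered set $D$ of $n$ sites carrying numbers $d_i$, with $|d_i|\le W$ and total $\Delta\ge0$. Write $d(U)=\sum_{i\in U}d_i$. We claim that there is a \emph{sweep}: a sequence of arcs $U$ leading from $\emptyset$ to $D$, changing by one site at a time, with $-W\le d(U)\le\Delta+W$ throughout.

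Let $n\ge2$. Let $\Gamma$ be the linear interpolation of the partial sums of the periodically extended sequence, so that $\gamma(t)=\Gamma(t)-t\Delta/n$ has period $n$. Suppose first that $\gamma(0),\dots,\gamma(n-1)$ are distinct. Let $\gamma$ be maximal at $t_0$ and minimal at $t_1\in(t_0,t_0+n)$. The set
\[
\{(t',t'')\in[t_1-n,t_0]\times[t_0,t_1]:\ \gamma(t')=\gamma(t'')\}
\]
is a finite graph of segments. The corners $(t_0,t_0)$ and $(t_1-n,t_1)$ have degree one and all other vertices have degree two, so a path joins the two corners. On this path $\Gamma(t'')-\Gamma(t')=(t''-t')\Delta/n\in[0,\Delta]$. Round $t'$ and $t''$ to nearest integers, moving one at a time. This changes the difference by at most $W$ and gives a sweep. The general case follows by perturbing the $d_i$, since there are only finitely many loop-free sequences of arcs.

Now take two configurations $S,S'$, named so that $\Delta=X_3(S')-X_3(S)\ge0$. Let $D$ be the set where they differ, and put $d_i=v_i(S'(i)-S(i))$. Let $S^U$ be $S$ flipped on $U\subset D$. Expanding the squares gives
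\begin{equation}\label{pair}
\nu(S^U)\,\nu(S^{D\setminus U})=\nu(S)\,\nu(S')\,e^{\kappa\,d(U)(\Delta-d(U))}.
\end{equation}
If $\Delta\le4W$, join $S$ to $S'$ by a sweep. The exponent in \eqref{pair} is then at least $-5\kappa W^2\ge-20$.

Let $\Delta>4W$. Starting just after a minimum of the partial sums, we find an arc $D_1$ with $W<d(D_1)\le2W$ whose initial partial sums all lie in $[0,2W]$. In the same way we find such an arc $D_2$ of $D\setminus D_1$. The remaining sites have a positive total. Flip $D_1$ in order, then sweep the remaining sites, then flip $D_2$ in reverse order. Along this path $0\le d(U)\le\Delta$, so the exponent is nonnegative.

Given $D$, every set $U$ that occurs is specified by at most three arcs and one of three stages. There are thus at most $N^C$ such sets, and after erasing loops the paths have length at most $N^C$. Fix an edge, and let $Z$ be its endpoint of smaller probability. A path through this edge has $Z=S^U$ for some $U$. Put $Z'=S^{D\setminus U}$. Then $Z$ and $Z'$ determine $D$, and hence determine $S,S'$ up to $N^C$ choices. By \eqref{pair}, the pairs routed through the edge have
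\[
\sum\nu(S)\nu(S')\le N^C\nu(Z)\sum_{Z'}\nu(Z')=N^C\nu(Z).
\]
Applying Cauchy--Schwarz along the paths in $\Var_\nu f=\sum_{\text{pairs}}\nu(S)\nu(S')(f(S)-f(S'))^2$ proves the lemma.
\end{proof}

The other two order parameters are governed by a mean-field function, which we keep at finite $N$. For $p=(s,z)$ with $s=(x,y)$, let
\[
\phi_\beta(p)=\frac1{\beta N}\sum_i\log\cosh(\beta p\cdot\omega_i)-\frac{q(p)}2,\qquad
F_\beta(s)=\min_z\phi_\beta(s,z),\qquad P(\beta)=\max_sF_\beta(s).
\]
Since $\partial_z^2\phi_\beta\ge1$, the minimizer $z(s)$ is unique and smooth. We write $q[s]=q(s,z(s))$. The function $F_\beta$ is smooth and even, $F_\beta(0)=0$, and $\nabla^2F_\beta\le\nabla_s^2\phi_\beta$ at $(s,z(s))$. In particular, $F_\beta$ is strictly concave when $\beta$ stays a fixed distance below $\beta_c=1/\max(1,\rho)$.

On the boundary of the square $\Lambda=[-\sqrt\rho-1,\sqrt\rho+1]^2$ the gradient of $F_\beta$ points inward, and all critical points lie inside $\Lambda$. At a critical point, $p=(s,z(s))$ satisfies
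\begin{equation}\label{crit}
\frac1N\sum_i\omega_i\tanh(\beta p\cdot\omega_i)=(x,y,-z).
\end{equation}
Taking the scalar product with $p$, and using $0\le\log\cosh h-h\tanh h+\log2\le\log2$, we find that there
\begin{equation}\label{energy}
\partial_\beta\big(\beta F_\beta(s)\big)=\tfrac12q[s],\qquad
\big|F_\beta(s)-\tfrac12q[s]\big|\le\beta^{-1}\log2 .
\end{equation}

\begin{lemma}\label{cold}
Let $\rho<2/\pi$ and $s_\infty=(0,\sqrt{2/\pi})$, or let $\rho>1$ and $s_\infty=(\sqrt\rho,0)$.
\begin{enumerate}
\item[(i)] As $N,\beta\to\infty$, we have $z(s)\to0$ and $F_\beta(s)\to F_\infty(s):=\E|\sqrt\rho\,x+yg|-|s|^2/2$, uniformly on $\Lambda$. The only maximizers of $F_\infty$ are $\pm s_\infty$.
\item[(ii)] There are constants $\beta_0$ and $C_0\ge4$, and a ball $\cN$ about $(s_\infty,0)$, such that for $p\in\cN$ and $\beta_0\le\beta\le\beta_N:=N/(C_0\log N)$,
\[
\nabla_s^2\phi_\beta(p)\le-c,\qquad \frac\beta N\sum_i\sech(\beta p\cdot\omega_i)\,(1+|\omega_i|^2)\le C .
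\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the strong law, $\phi_\beta(p)\to\E|p\cdot\omega|-q(p)/2$ locally uniformly. This limit is even and strictly convex in $z$, which gives the convergence. For $\rho>1$ the maximizers follow from $\E|\sqrt\rho\,x+yg|\le(\rho x^2+y^2)^{1/2}$. For $\rho<2/\pi$, note that $j(x)=\E(x+g)_+$ is log-concave. Therefore
\[
(\E|x+g|)^2-x^2=4j(x)j(-x)\le4j(0)^2=2/\pi .
\]
By homogeneity $\E|\sqrt\rho\,x+yg|\le(\rho x^2+2y^2/\pi)^{1/2}$, with equality at $x=0$, and the claim follows.

(ii) We first bound expectations. The weight $e^{|\omega|^2/4}$ only doubles the variances of $u$ and $v$, up to a constant factor. With or without it, $p\cdot\omega$ is gaussian with mean $\sqrt\rho\,x$. For $p$ near $(s_\infty,0)$ its density on $[-\frac12,\frac12]$ is bounded. If $\rho>1$, this density tends to zero as $p\to(s_\infty,0)$. Outside the interval, $\beta\sech(\beta p\cdot\omega)\to0$ uniformly. Hence
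\begin{equation}\label{mom}
\E\big[\beta\sech(\beta p\cdot\omega)\,e^{|\omega|^2/4}\big]\le C,
\end{equation}
and for $\rho>1$ the left side tends to zero as $\beta\to\infty$ and $p\to(s_\infty,0)$.

The matrix $\E\nabla_s^2\phi_\beta$ is the upper $2\times2$ block of $\E[\beta\sech^2(\beta p\cdot\omega)\,\omega\omega^T]$ minus the identity. For $\rho>1$ this block tends to zero. For $\rho<2/\pi$, use $\beta\sech^2(\beta h)\to2\delta(h)$ and the fact that $\sqrt{2/\pi}\,u$ has density $\frac12$ at zero. The block then tends to $\diag(\rho,0)$. We may therefore choose $\beta_0$ and $\cN$ so that $\E\nabla_s^2\phi_\beta\le-2c$.

Let $Y$ be $\beta\sech(\beta p\cdot\omega)(1+|\omega|^2)$ or an entry of $\beta\sech^2(\beta p\cdot\omega)\,\omega\omega^T$. By \eqref{mom}, $\E|Y|^n\le C\,n!\,4^n\beta^{n-1}$. Bernstein's inequality shows that the empirical mean of $Y$ deviates by more than a fixed small $\epsilon$ with probability at most $2e^{-c\epsilon^2N/\beta}\le2N^{-c\epsilon^2C_0}$. These empirical means and their expectations are $CN^2$-Lipschitz in $(\beta,p)$. For $C_0$ large, a union bound over a net of mesh $N^{-3}$ and the Borel--Cantelli lemma finish the proof.
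\end{proof}

We now reduce fast mixing to two properties of $F_\beta$. They concern all $\beta\in[1/N,\beta_N]$, every global maximizer $s^*$ of $F_\beta$, and every local maximizer $s\ne\pm s^*$:
\[
\text{(A)}\quad\beta\,[F_\beta(s^*)-F_\beta(s)]\ge c_0,\qquad\qquad
\text{(B)}\quad q[s]<q[s^*].
\]
Here $c_0>0$ is a constant. Condition (B) says that every metastable state has a higher energy than the equilibrium state at the same temperature. The proof of the next lemma decomposes $\mu$ into overlapping pieces, as in \cite{MP}. The self-consistent tilt for the negative direction is the device used in \cite{KLR}.

\begin{lemma}\label{mix}
Let $\rho<2/\pi$ or $\rho>1$, and assume (A). Then for all $f$,
\begin{equation}\label{weak}
\Var_\mu f\le N^C\big[\cD_\mu(f)+\epsilon_N(\max f-\min f)^2\big]
\end{equation}
with $\epsilon_N=e^{-c_0N/2}$. If (B) also holds, one may take $\epsilon_N=0$.
\end{lemma}

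\begin{proof}
\emph{Step 1: the pieces.} For $\theta=(\beta,s)\in\Theta=[1/N,\beta_N]\times\Lambda$, put
\begin{align*}
W_\theta(S)&=2^{-N}\exp\Big\{\beta\Big[xX_1+yX_2-\frac{N|s|^2}2-\frac{X_3^2}{2N}-NP(\beta)\Big]\Big\},\\
\cL(\theta)&=\beta\,[F_\beta(s)-P(\beta)]\le0 .
\end{align*}
Maximizing over $s$ gives $\max_\theta W_\theta(S)=\tilde w(H(S))$, where
\[
\tilde w(E)=\max_{1/N\le\beta\le\beta_N}2^{-N}e^{-\beta E-N\beta P(\beta)}
\]
is decreasing in $E$. Let $Z_\theta=\sum_SW_\theta(S)$ and $\nu_\theta=W_\theta/Z_\theta$. Lemma \ref{anti} applies to $\nu_\theta$, because $\beta V^2/N\le1$.

Let $\Pi$ be the product measure with fields $h_i=\beta(s,z(s))\cdot\omega_i$. Completing the square gives
\[
Z_\theta=e^{N\cL(\theta)}\,\E_\Pi\exp\big\{-\beta(X_3+Nz(s))^2/2N\big\}.
\]
The equation $\partial_z\phi_\beta=0$ says that $X_3+Nz(s)$ has mean zero under $\Pi$. It is a sum of independent centered terms bounded by $2V$, with standard deviation $\varsigma\le V\sqrt N$. It lies in $[-20V,20V]$ with probability at least $c/\sqrt N$. This follows from Chebyshev's inequality if $\varsigma\le10V$. Otherwise the Berry--Esseen theorem gives $[-10V,10V]$ probability at least $(4.8-4)V/\varsigma$. Hence
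\begin{equation}\label{mass}
Z_\theta\approx e^{N\cL(\theta)}.
\end{equation}

\emph{Step 2: no barriers.} By (A), the maximizer of $F_\beta$ is unique up to sign, and at $\beta=1/N$ it is $0$. The compact set $\mathcal Z=\{\cL=0\}$ thus has fibers $\{\pm s^*(\beta)\}$ and contains $\theta_0=(1/N,0)$. It is connected. Indeed, suppose it splits into two disjoint nonempty closed parts, and let $\beta'$ be the least $\beta$ in the part not containing $\theta_0$. Both points of the fiber at $\beta'$ are limits of points with $\beta<\beta'$, so both belong to the other part, a contradiction.

Call $\theta$ \emph{good} if $\cL(\theta)\ge-c_0/2$. If (B) holds, call every $\theta$ good. For good $\theta$, let $\mathcal C$ be the connected component of $\{\cL\ge\cL(\theta)-1/N\}$ containing $\theta$. Let $(\beta,s)$ maximize $\cL$ on $\mathcal C$. It is a local maximizer of $\cL$ on $\Theta$, so $s$ is a local maximizer of $F_\beta$. We claim that $s=\pm s^*(\beta)$.

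If $\cL(\theta)\ge-c_0/2$, the claim follows from (A). Otherwise (B) holds. If $s\ne\pm s^*$, then $\beta>1/N$, and \eqref{energy} and the envelope theorem give $\partial_\beta\cL=\frac12(q[s]-q[s^*])<0$. Lowering $\beta$ would then increase $\cL$, which is impossible. So $\mathcal C$ meets $\mathcal Z$, and therefore contains $\theta_0$.

\emph{Step 3: the mixture.} Take a grid in $\Theta$ that contains $\theta_0$ and has mesh of order $N^{-3}$. Both $\log W_\theta(S)$ and $N\cL(\theta)$ are $CN^2$-Lipschitz in $\theta$. For grid neighbors we therefore have $\nu_{\theta'}\le2\nu_\theta$, and so
\[
(\E_{\theta'}f-\E_\theta f)^2\le2\Var_\theta f,
\]
where the subscript refers to $\nu_\theta$. Let $\bar\mu=\sum_\theta\alpha_\theta\nu_\theta$, summed over the grid, with probabilities $\alpha_\theta\propto Z_\theta$. Then $\alpha_\theta\approx e^{N\cL(\theta)}$ and $\bar\mu(S)\approx\tilde w(H(S))$.

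By Step 2, each good grid point $\theta$ is joined to $\theta_0$ by a self-avoiding grid path on which $\alpha_{\theta'}\ge N^{-C}\alpha_\theta$. Summing along this path gives
\[
\alpha_\theta\,\E_\theta(f-\E_{\theta_0}f)^2\le N^C\sum_{\theta'}\alpha_{\theta'}\Var_{\theta'}f\le N^C\sum_{\theta'}\alpha_{\theta'}\cD_{\nu_{\theta'}}(f)\le N^C\cD_{\bar\mu}(f).
\]
The last step holds because a sum of minima is at most the minimum of the sums. The remaining grid points have total weight at most $N^C\epsilon_N$. Summing over $\theta$ proves \eqref{weak} for $\bar\mu$.

\emph{Step 4: the ground state.} Let $E_0=\min H$. Take $\beta=\beta_N$ and $s=s^*$, and let $\Pi$ and $h_i$ be as in Step 1. By Lemma \ref{cold}(i) we may assume $(s,z(s))\in\cN$. Equation \eqref{crit} and Lemma \ref{cold}(ii) give
\[
E_0\le\E_\Pi H\le-\frac N2q[s]+\frac1{2N}\sum_iv_i^2\sech^2h_i\le-\frac N2q[s]+\frac C\beta
\]
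and
\[
N\log2+N\beta P(\beta)-\frac{N\beta}2q[s]=\sum_i\big[\log(2\cosh h_i)-h_i\tanh h_i\big]\le C\sum_i\sech h_i\le\frac{CN}{\beta}.
\]
Since $N/\beta_N=C_0\log N$, it follows that $\tilde w(E_0)\ge N^{-C}$.

\emph{Step 5: $\tilde w$ is multicanonical.} Fix a level $E$ and let $A=\{H\le E\}$. Monotonicity gives $G(E)\tilde w(E)\le N^C\bar\mu(A)\le N^C$. For the reverse bound, the choice $\beta=1/N$ shows that $\tilde w\ge c\,2^{-N}$ on the spectrum. This settles the case $G(E)\ge2^{N-1}$.

In the other case it shows that $\bar\mu(A^c)\ge N^{-C}$, while $\bar\mu(A)\ge N^{-C}$ by Step 4. Apply \eqref{weak} for $\bar\mu$ to the indicator of $A$. At most $NG(E)$ edges leave $A$, and the outer endpoint of each has probability at most $N^C\tilde w(E)$. Hence
\[
N^{-C}\le\cD_{\bar\mu}(1_A)\le N^CG(E)\tilde w(E).
\]
Thus $\tilde w\approx1/G$, and $\bar\mu\approx\mu$ pointwise by \eqref{mu}. Variances and the forms $\cD$ of the two measures agree up to factors $N^C$, so \eqref{weak} holds for $\mu$.
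\end{proof}

Conditions (A) and (B) therefore imply part (a) of the theorem: \eqref{weak} bounds $\tau$, and the distance from equilibrium after $n$ steps is at most $e^{-n/\tau}/\min\mu$.

Condition (A) alone implies part (c). Let $f_n$ be the density with respect to $\mu$ after $n$ steps from a hot start. By \eqref{mu}, $0\le f_n\le\max f_0\le N^C$. The transition operator has nonnegative spectrum, so $\Var_\mu f_{n+1}\le\Var_\mu f_n-\cD_\mu(f_n)/2N$. Inserting \eqref{weak} and iterating gives $\Var_\mu f_n\le N^C(e^{-n/N^C}+\epsilon_N)$.

For the pure spin glass, $\rho=0$, both conditions are immediate. Here $F_\beta(x,y)=F_\beta(0,y)-x^2/2$ and $F_\beta(0,y)=\min_\zeta\phi_\beta(0,y,\zeta y)$. Since $\log\cosh\sqrt Y$ is strictly concave in $Y$, the function $F_\beta(0,y)$ is strictly concave in $y^2$. It has no local maximizers besides $\pm s^*$, and the theorem is proved for $J_0=0$.

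\medskip
We now switch on the ferromagnetic coupling, $\rho>0$. The limiting thermodynamics \cite{vH,HEC,DW} is expressed through
\[
\psi(x,y)=\E\log\cosh(x+yg),\qquad T=\partial_x\psi .
\]
Primes on $T$ denote derivatives in $x$. The function $r$ is analytic and increases from $0$ to $\sqrt{2/\pi}$ on $[0,\infty)$. Integration by parts gives $r(t)/t=\E\sech^2(tg)$, which is strictly decreasing. Since $\sech^2h\ge e^{-h^2}$,
\begin{equation}\label{rlow}
t/\sqrt{1+2t^2}\le r(t)\le\min(t,1).
\end{equation}
Letting $t\to\infty$ in \eqref{rhostar} shows that $\rho_*\le2/\pi$. Jensen's inequality gives
\begin{equation}\label{jensen}
\psi(\sqrt\rho\,t,0)<\psi(0,t)\qquad(t>0,\ \rho\le2/\pi).
\end{equation}
Whether the model has a mixed phase depends on the law of the disorder \cite{HEC}. For gaussian disorder we need the following strong form of its absence.

\begin{lemma}\label{ellipse}
For $\rho,t>0$, let $\Psi(x)=\psi(x,\sqrt{t^2-x^2/\rho})$ on $0<x<\sqrt\rho\,t$. Then $\Psi'=T-xT'/\rho$, and $\Psi''>0$ wherever $\Psi'=0$. In particular, $\psi$ attains its maximum over the ellipse $x^2/\rho+y^2=t^2$ only on the axes. Moreover, $xT'/T\ge1-T$ for $x>0$.
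\end{lemma}

\begin{proof}
Fix $x,y>0$. The function $T'=\E\sech^2(x+yg)$ is a convolution of log-concave functions, so it is log-concave. By oddness, $T$ and $-T''$ are the integrals over $\zeta>0$ of $\tanh\zeta$ and $2\sech^2\zeta\tanh\zeta$, respectively, against a kernel proportional to
\[
e^{-(x^2+\zeta^2)/2y^2}\sinh(x\zeta/y^2).
\]
Thus $T''<0$, and $-T''/T$ is an average of the decreasing function $2\sech^2\zeta$. Because $\partial_x\partial_\zeta\log\sinh(x\zeta/y^2)>0$, the averaging law is stochastically increasing in $x$. Hence $(T''/T)'\ge0$.

Put $k=-xT''/T'>0$. Log-concavity bounds $T'$ on $[0,x]$ by $e^kT'(x)$. Therefore $xT'/T\ge e^{-k}>1-k$.

Since $\partial\psi/\partial(y^2)=\frac12\partial_x^2\psi$, differentiation along the ellipse acts on $\psi$ and its $x$-derivatives as $\partial_x-(x/\rho)\partial_x^2$. This gives $\Psi'$. Where $\Psi'=0$ we have $\lambda:=x/\rho=T/T'$, and
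\[
\Psi''=T'-\frac Tx-2\lambda T''+\lambda^2T'''
=\frac Tx\Big[k-1+\frac{xT'}T\Big]+\frac{\lambda T^2}{T'}\Big(\frac{T''}T\Big)'>0 .
\]

Finally, $T'$ is a decreasing log-concave probability density on $(0,\infty)$ with distribution function $T$. Its hazard rate $T'/(1-T)$ is therefore nondecreasing, and $T'(x)/(1-T)\ge T'(0)\ge T/x$.
\end{proof}

\begin{lemma}\label{land}
Condition (A) holds if $\rho<2/\pi$ or $\rho>1$. Condition (B) holds if $\rho<\rho_*$ or $\rho>1$.
\end{lemma}

\begin{proof}
Suppose not. Then along a sequence $N\to\infty$ there are $\beta$, $s^*$ and $s\ne\pm s^*$ such that
\begin{equation}\label{fail}
\beta[F_\beta(s^*)-F_\beta(s)]\to0\qquad\text{or}\qquad q[s]\ge q[s^*].
\end{equation}
The second alternative need only be considered for $\rho<\rho_*$ or $\rho>1$. The disorder enters below only through convergence statements, so the sequence may be drawn from different samples, and $c_0$ will be nonrandom. Passing to a subsequence, let $\beta\to\bar\beta\in[0,\infty]$, $s\to\bar s$ and $s^*\to\bar s^*$. Strict concavity excludes $\bar\beta<\beta_c$.

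Let $\bar\beta=\infty$. By \eqref{energy}, either alternative in \eqref{fail} forces $F_\infty(\bar s)\ge F_\infty(\bar s^*)$. By Lemma \ref{cold}(i), after changing signs, both $s$ and $s^*$ tend to $s_\infty$. Lemma \ref{cold}(ii) makes $F_\beta$ strictly concave on a fixed disc about that point. Hence $s=s^*$, a contradiction.

Let $\beta_c\le\bar\beta<\infty$. By the strong law and the implicit function theorem, $z(s)\to0$, and $F_\beta$ converges locally uniformly with all derivatives to
\[
\bar F(x,y)=\bar\beta^{-1}\psi(\bar\beta\sqrt\rho\,x,\bar\beta y)-\tfrac12(x^2+y^2).
\]
Both $\bar s$ and $\bar s^*$ are critical points of $\bar F$ with nonpositive Hessian. Lemma \ref{ellipse}, applied on the circles $|s|=\text{const}$, puts them on the axes. The critical points on the axes are the following.
\begin{itemize}
\item The origin, with Hessian $\diag(\bar\beta\rho-1,\ \bar\beta-1)$.
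\item For $\bar\beta>1$, the glass points $(0,\pm r(t))$ with $t=\bar\beta r(t)>0$. Their Hessian is $\diag(\rho-1,\ \bar\beta\,\E[g^2\sech^2tg]-1)$. The second entry is negative, since $\E[g^2\sech^2tg]<\E\sech^2tg=1/\bar\beta$.
\item For $\bar\beta\rho>1$, the ferromagnetic points $(\pm\sqrt\rho\,m,0)$ with $m=\tanh(\bar\beta\rho m)>0$. Their Hessian is $\diag(\bar\beta\rho(1-m^2)-1,\ \bar\beta(1-m^2)-1)$. The first entry is negative, and so is the second if $\rho>1$.
\end{itemize}

Suppose $\bar\beta>\beta_c$, so that the origin is excluded. If $\rho>1$, the glass points are excluded too, and $\bar s=\pm\bar s^*$. If $\rho<2/\pi$, then by \eqref{jensen} the ferromagnetic points are not global maximizers. So $\bar s^*$ is a glass point, and a ferromagnetic $\bar s$ is incompatible with the first alternative in \eqref{fail}.

For $\rho<\rho_*$ it is also incompatible with the second. Put $t'=\bar\beta\sqrt\rho\,m$. By \eqref{rhostar},
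\[
r(t')>\sqrt\rho\tanh(\sqrt\rho\,t')=\sqrt\rho\,m=t'/\bar\beta .
\]
As $r(t)/t$ is decreasing, $t'<t$. Hence $\rho m^2<r(t)^2$, that is, $\lim q[s]<\lim q[s^*]$.

In every case, then, $\bar s=\pm\bar s^*$, and the Hessian there is negative definite. So $s=\pm s^*$ for large $N$, a contradiction.

It remains to treat $\bar\beta=\beta_c$, where $\bar s=\bar s^*=0$. Since $\rho\ne1$, the Hessian at the origin is negative in one coordinate. In a small fixed box, maximize $F_\beta$ over that coordinate. This gives a smooth even function $\hat F$ of the other coordinate, which converges with all derivatives to the restriction of $\bar F$ to the corresponding axis. The limit has fourth derivative $-6\bar\beta^3$ or $-2\bar\beta^3\rho^2$ at zero. So on a fixed interval to the right of zero, $\hat F'$ is strictly concave, and it vanishes at zero. It therefore has at most one positive root there, and if it has one, zero is not a local maximizer. Again $s=\pm s^*$, a contradiction.
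\end{proof}

This proves (a) and (c). For the slow regime we count configurations. The function $N^{-1}\sum_i\log\cosh(x+yu_i+zv_i)$ converges to the finite, differentiable limit $\psi(x,\sqrt{y^2+z^2})$. By the G\"artner--Ellis theorem \cite{DZ}, under the uniform measure $(m,a,b)$ satisfies a large deviation principle with speed $N$ and rate
\[
I(m,\ell)=\sup_{x,y}\,[xm+y\ell-\psi(x,y)],\qquad\ell=\sqrt{a^2+b^2}.
\]
Put $\sigma(e)=I(0,\sqrt e)=\sup_{t\ge0}[t\sqrt e-\psi(0,t)]$. This function is continuous on $[0,2/\pi]$, equals $\log2$ at $2/\pi$, and is infinite beyond. For $e=r(t)^2>0$ we have $\sigma'(e)=t/2r(t)\ge\frac12$. The large deviation lower bound gives
\begin{equation}\label{Glow}
G(-Ne/2)\ge2^Ne^{-N\sigma(e)-o(N)}\qquad(0\le e<2/\pi).
\end{equation}

\begin{lemma}\label{rate}
The inequality $I(m,\ell)\ge\sigma(\rho'm^2+\ell^2)$ holds in two cases:
\begin{enumerate}
\item[(i)] $0<\rho'\le2/\pi$, for all $m$;
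\item[(ii)] $\rho<1$, $\rho'=(1+\rho)/2$ and $|m|\le\delta:=(1-\rho)/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m>0$ and $k=(\rho'm^2+\ell^2)^{1/2}$. The point $(x_t,y_t)=(t/k)(\rho'm,\ell)$ lies on the ellipse $x^2/\rho'+y^2=t^2$, and $I(m,\ell)\ge tk-\psi(x_t,y_t)$. The supremum defining $\sigma(k^2)$ may be restricted to $r(t)\le k$. It therefore suffices to show that $\psi(x_t,y_t)\le\psi(0,t)$ for such $t$. In case (i) this follows from Lemma \ref{ellipse} and \eqref{jensen}.

In case (ii), \eqref{rlow} gives $x_t\le\delta\sqrt{1+2t^2}$. On the arc from $(0,t)$ to $(x_t,y_t)$ we have $T\le x\,r(y)/y\le x\min(1,1/y)$. For $t\le1$ this is at most $\sqrt3\,\delta$. For $t\ge1$ we have $x\le\sqrt3\,\delta t$ and $y^2\ge(1-6\delta^2)t^2\ge5t^2/6$. In both cases $T\le2\delta<1-\rho'$. By Lemma \ref{ellipse}, $xT'/T\ge\rho'$ on the arc, so $\psi$ is nonincreasing along it.
\end{proof}

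By case (i), if $\rho\le2/\pi$ then \eqref{Glow} is sharp:
\begin{equation}\label{G}
G(-Ne/2)=2^Ne^{-N\sigma(e)+o(N)} .
\end{equation}
By monotonicity, this holds uniformly on compact subsets of $[0,2/\pi)$.

\begin{proof}[Proof of (d), and of (b) for $2/\pi\le\rho<1$]
Let $\cB=\{\delta/2\le|m|\le\delta\}$. We show that
\begin{equation}\label{band}
\#\{S\in\cB:\ H(S)\le E\}\le e^{-cN}G(E)\qquad\text{for all }E .
\end{equation}
Put $\eta=(\rho'-\rho)\delta^2/4$, with $\rho'=(1+\rho)/2$, and $e_j=j\eta/2$. Choose $j\ge0$ with $e_j\le\max(0,-2E/N)<e_{j+1}$. The configurations being counted have $\rho'm^2+\ell^2\ge e_{j+2}$. By Lemma \ref{rate}(ii), their number is zero if $e_{j+2}>2/\pi$, and at most $2^Ne^{-N\sigma(e_{j+2})+o(N)}$ otherwise. In the latter case $G(E)\ge2^Ne^{-N\sigma(e_{j+1})-o(N)}$ by \eqref{Glow}. Only finitely many $j$ matter, and $\sigma(e_{j+2})-\sigma(e_{j+1})\ge\eta/4$. This proves \eqref{band}.

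A nonincreasing weight is a nonnegative combination of indicators of the sets $\{H\le E\}$. So \eqref{band} gives $\mu(\cB)\le e^{-cN}$ for every such weight. By \eqref{mu}, the same holds for every multicanonical weight.

A hot start has $|m|<\delta/2$ with probability at least $1-e^{-cN}$, and a single flip cannot jump across $\cB$. The probability of visiting $\cB$ within $n$ steps is at most $(n+1)\,\mu(\cB)\,2^{-N}/\min\mu$. So, after decreasing $c$, the chain keeps $|m|<\delta$ for $e^{cN}$ steps with probability at least $1-e^{-cN}$. By Lemma \ref{rate}(ii), all configurations with $|m|\le\delta$ have $e\le2/\pi+o(1)$. The all-plus configuration has $e=\rho+o(1)$. This proves (d).

For (b), \eqref{mu} gives $\mu(|m|<\delta/2)\ge N^{-C}$. Also $\mu(|m|>\delta)\ge e^{-o(N)}$. For $\rho>2/\pi$ this is because the ground states lie in that set. For $\rho=2/\pi$ it is because the all-plus configuration has $G\le e^{o(N)}$, by \eqref{G} and $\sigma(2/\pi)=\log2$. The indicator $f$ of $\{|m|>3\delta/4\}$ thus has $\Var_\mu f\ge e^{-o(N)}$ and $\cD_\mu(f)\le N\mu(\cB)$. Hence $\tau\ge e^{cN}$.
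\end{proof}

\begin{proof}[Proof of (b) for $\rho_*<\rho<2/\pi$]
By \eqref{mu} and \eqref{G}, in the region $0<e<2/\pi$ the probabilities under $\mu$ are governed by the rate $I(m,\ell)-\sigma(e)$. We find a strict local minimum of this rate with $m>0$.

On the axis $\ell=0$ the rate is the analytic function $R(m)=I(m,0)-\sigma(\rho m^2)$. Its derivative is
\[
R'(m)=\artanh m-\sqrt\rho\,t,\qquad\text{where }r(t)=\sqrt\rho\,m .
\]
Since $\rho>\rho_*$, some $t$ has $r(t)/\sqrt\rho<\tanh(\sqrt\rho\,t)$, and $R'<0$ at the corresponding $m\in(0,1)$. Since $\rho<2/\pi$, the value $t$ stays bounded as $m\to1$, so $R'\to+\infty$. Hence $R$ has a strict local minimum at some $m_1\in(0,1)$.

Let $t_1$ correspond to $m_1$, and put $\beta=t_1/r(t_1)=2\sigma'(\rho m_1^2)$. From $R'(m_1)=0$ we get $\rho=\artanh(m_1)/(\beta m_1)$. We claim that $\beta(1-m_1^2)<1$. If not, then
\[
\rho\le(1-m_1^2)\,\frac{\artanh m_1}{m_1}\le1-\tfrac23m_1^2 ,
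\]
while \eqref{rlow} gives
\[
\rho m_1^2=r(t_1)^2\ge\tfrac12(1-\beta^{-2})\ge m_1^2\big(1-\tfrac12m_1^2\big).
\]
These two bounds contradict each other.

At $(x,0)$ the Hessian of $\psi$ is $\sech^2x$ times the identity. So $I$ is smooth near $(m_1,0)$, and it is even in $\ell$. Using $e\le\rho m^2+\ell^2$, we obtain
\[
I(m,\ell)-\sigma(e)\ge R(m)+\frac{\ell^2}2\Big[\frac1{1-m^2}-2\sigma'(\rho m^2)\Big]+O(\ell^4).
\]
By the claim, the bracket is positive near $m_1$. Thus $(m_1,0,0)$ is a strict local minimum of the rate.

Let $A$ be the set of configurations whose $(m,a,b)$ lies within a small distance $2\epsilon$ of this point. Let $A'\subset A$ be the part at distance at least $\epsilon$. Then $\mu(A')\le e^{-cN}\mu(A)$, and $\mu(A)\le\frac12$ by the symmetry $S\to-S$. A flip moves $(m,a,b)$ by $o(1)$, so every edge leaving $A$ starts in $A'$. Therefore $\cD_\mu(1_A)\le N\mu(A')\le2Ne^{-cN}\Var_\mu1_A$, and (b) follows.
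\end{proof}

\begin{proof}[Proof that $0.60<\rho_*<0.61$]
We have
\[
\sqrt{\pi/2}\;r(t)=1-t^{-2}\int_0^\infty\zeta(1-\tanh\zeta)\,e^{-\zeta^2/2t^2}\,d\zeta .
\]
The integrals of $\zeta(1-\tanh\zeta)$ and $\zeta^3(1-\tanh\zeta)$ are $\pi^2/24$ and $7\pi^4/960$. Hence
\begin{equation}\label{series}
1-\frac{\pi^2}{24t^2}\le\sqrt{\pi/2}\;r(t)\le1-\frac{\pi^2}{24t^2}+\frac{7\pi^4}{1920t^4}.
\end{equation}
So $r(3)<0.7650<0.7667<\sqrt{0.61}\tanh(3\sqrt{0.61})$, and $\rho_*<0.61$.

Now let $\rho=0.6$ and $x=\sqrt\rho\,t$. We show that $r(t)>\sqrt\rho\tanh x$. For $x\le1.15$, by \eqref{rlow} it suffices that $(x/\sinh x)^2>0.36+0.2x^2$. The left side decreases and the right side increases, and at $x=1.15$ they are $0.655\ldots$ and $0.6245$.

For $x\ge1.15$, by \eqref{series} it suffices that $x^2(0.03+1-\tanh x)>0.2542$. This is clear for $x\ge3$. For $0<\alpha<1$, the weighted arithmetic--geometric mean inequality bounds the left side below by
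\[
x^2\Big(\frac{1-\tanh x}\alpha\Big)^{\alpha}\Big(\frac{0.03}{1-\alpha}\Big)^{1-\alpha}.
\]
This function is log-concave, so on an interval it is smallest at an endpoint. Take $\alpha=\frac34,\frac12,\frac14$ on $[1.15,1.8]$, $[1.8,2.35]$ and $[2.35,3]$, respectively. The endpoint values exceed $0.269$ and $0.262$; $0.258$ and $0.256$; $0.255$ and $0.301$.

Finally, the ratio $r(t)/(\sqrt\rho\tanh\sqrt\rho\,t)$ extends continuously to $t\in[0,\infty]$, and it exceeds $1$ at both ends as well. The inequality therefore persists for slightly larger $\rho$, and $\rho_*>0.6$.
\end{proof}

Multicanonical simulation of the van Hemmen model thus has a fast and a slow regime, with exact boundaries. The couplings $J_0/J=0$ and $0.6$ studied in \cite{KHC} lie in the fast regime, where one run of polynomial length gives all temperatures and the ground state. The coupling $0.9$ lies in the slow regime, where the barrier is present at every accessible energy and no monotone reweighting in the energy removes it. Between $\rho_*$ and $2/\pi$ the chain has a ferromagnetic trap, although a hot start still equilibrates in polynomial time. We have not optimized the exponents, and we have not analyzed the iterative estimation of the weights; in the fast regime, the function $\tilde w$ of Lemma \ref{mix} is an explicit admissible choice. The order of $\tau$ at the two points $\rho=\rho_*$ and $\rho=1$, and the hot-start behavior at $\rho=2/\pi$ and $\rho=1$, remain open.

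\end{document}
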